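\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\proofend}{$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{Remarks on Lagrangian products and symplectic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Lagrangian products $K\times T$ of plane convex bodies. When one factor is centrally symmetric, we classify the products that are Zoll: they are certain products of a triangle and a hexagon, or of a quadrilateral and a parallelogram. We deduce that no other such product is symplectomorphic to a ball. With no symmetry assumed, a product with a $C^1$ factor is never a ball. The proofs go through Ivrii-type statements for Minkowski billiards in periods at most four.
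\end{abstract}

\maketitle

\section{Introduction} \label{sect:int}

The Lagrangian product of plane convex bodies $K$ and $T$ is the domain $K\times T\subset\R^4$, where $K$ lies in the plane of positions and $T$ in the plane of momenta. The characteristics on its boundary are the billiard trajectories in $K$, with lengths measured by the support function of $T$, see \cite{GT,AO}. The case of a centrally symmetric $T$ is that of billiards in a normed plane.

Some of these products are symplectic balls. This is so for a diamond times a square \cite{Sc,LMS}, for every convex quadrilateral times a suitable parallelogram \cite{Ru}, and for an equilateral triangle times a suitable regular hexagon \cite{ORT}. The product of two discs is not a ball \cite{Ra}. Much of the interest comes from Viterbo's conjecture, whose equality cases among products were studied in \cite{Ba,Ru}, and which was disproved by a product of two pentagons \cite{HO}.

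Which Lagrangian products are balls? To our knowledge, even for normed planes it was not known whether the factors must be polygons. Rudolf \cite{Ru} observed that in his examples almost every characteristic is closed and has the least possible action. We call a product Zoll if it has this property and the volume of a ball of the same capacity, and we determine all Zoll products with a centrally symmetric factor.

A Zoll product is a billiard for which the Ivrii conjecture fails as badly as possible. Bialy and Tabachnikov \cite{BT} proved that conjecture for outer length billiards in periods three and four. Their idea is to test a supposed open set of periodic points on a vertical fiber: one vertex is held fixed, the variation is carried around the orbit, and the twist condition prevents it from closing up. Their result suggests looking for Ivrii-type statements in our problem. Minimality of the action brings the period down to at most four, and there some of our arguments resemble theirs in moving along fibers. Our curves need not be differentiable, so we use finite variations.

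Section \ref{sect:map} sets up the billiard. In Section \ref{sect:slide} we bound the period of a minimal orbit, and show that a minimal quadrilateral slides along straight edges. In Section \ref{sect:23} we rule out periods two and three (Theorem \ref{thm:four}).

Section \ref{sect:4} contains the classification, Theorem \ref{thm:class}. The two families that occur in it are known examples \cite{Ba,Ru}; the new statement is that there are no others. In Section \ref{sect:ball} we prove that a product which is a ball is Zoll (Theorem \ref{thm:ball}). Together with \cite{Ru}, this answers the question above whenever $T$ is centrally symmetric and $K$ is not a triangle.

Two things are not settled here. For a triangle $K$ we reduce the candidates to a two-parameter family of hexagons, but we do not prove that each of them gives a ball. And if neither factor is symmetric, we only show that both must have corners.

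\section{Billiard map, invariant measure, Zoll property} \label{sect:map}

Convex bodies are compact and contain the origin in the interior. We write $h_K$ for the support function, $N_K(x)$ for the cone of outer normals, and $|K|$ for the area. An \emph{edge} is a maximal segment in the boundary, and its interior points are \emph{flat}. A boundary point is a \emph{corner} if it has more than one unit outer normal, and is \emph{smooth} otherwise. There are at most countably many edges and corners. Two distinct edges are \emph{adjacent} if they share an endpoint. On the position plane we use the norm
$$
\|u\|=h_T(u)+h_T(-u).
$$

Let $X\subset\R^4$ be a convex body, $H$ the square of its gauge function, and $J(\xi,\eta)=(\eta,-\xi)$. A \emph{characteristic} is a Lipschitz curve $z=(x,y)$ on $\partial X$ with $\dot z\in J\partial H(z)$ almost everywhere. The action $\oint y\cdot dx$ of a closed characteristic equals its period. For $X=K\times T$ one has $\dot x\in N_T(y)$ and $\dot y\in -N_K(x)$.

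We use the following known facts, see \cite{Cl,HZ,AO,HK}. The least action $c(X)$ of a closed characteristic is attained, is continuous in $X$, and equals the Hofer--Zehnder capacity of the interior of $X$. For $X=K\times T$, Clarke's dual principle says that every closed Lipschitz curve satisfies
$$
4c(X)\oint y\cdot dx\le\Big(\oint h_T(\dot x)\,dt+\oint h_K(-\dot y)\,dt\Big)^2 .
$$

We call $X=K\times T$ \emph{Zoll} if every point of $\partial X$ lies on a closed characteristic of action $c(X)$, and $|K||T|=c(X)^2/2$. The second condition excludes, for instance, the product of two parallel squares.

Unless stated otherwise, we scale so that $c(X)=1$. Apply Clarke's inequality to $(tx,y/t)$ and optimize in $t>0$. For closed polygons $x_1,\dots,x_n$ and $y_1,\dots,y_n$, this gives
\begin{equation}\label{eq:Cl}
\sum y_i\cdot(x_{i+1}-x_i)\le \ell_T(x)\,\ell_K(y),
\end{equation}
where $\ell_T(x)=\sum h_T(x_{i+1}-x_i)$ and $\ell_K(y)=\sum h_K(y_{i-1}-y_i)$. We refer to these two numbers as lengths. The next lemma is known, cf. \cite{BB,ABKP}.

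\begin{lemma}\label{lm:fit}
A closed polygon with $\ell_T(x)\le1$ can be translated into $K$. A closed polygon with $\ell_K(y)\le1$ can be translated into $T$.
\end{lemma}

\proof
Suppose that $x$ cannot be translated into $K$. Separating $(x_1,\dots,x_n)$ from the sum of $K^n$ and the diagonal, we find vectors $w_i$ with $\sum w_i=0$ and $\sum w_i\cdot x_i>\sum h_K(w_i)$. For the polygon with $y_{i-1}-y_i=w_i$, the left side of (\ref{eq:Cl}) exceeds $\ell_K(y)$. Hence $\ell_T(x)>1$. The second claim is proved in the same way.
\proofend

\begin{lemma}\label{lm:lim}
Let $X_j\to X$ be convex bodies. Let $z_j$ be periodic Lipschitz curves with bounded periods, such that $H_j(z_j)\to1$ and ${\rm dist}(\dot z_j,J\partial H_j(z_j))\to0$ uniformly. Then a subsequence converges to a closed characteristic on $\partial X$, whose action is the limit of the periods.
\end{lemma}

\proof
The velocities are bounded, so a subsequence converges locally uniformly. Subdifferentials are convex, and upper semicontinuous under convergence of convex functions. Hence the limit solves $\dot z\in J\partial H(z)$. It is not constant, because $0\notin\partial H(z)$ on $\partial X$. In particular, the periods do not tend to zero.
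\proofend

Now we define the billiard map. Denote by $\nu$ and $v$ the unit outer normals at smooth points $x\in\partial K$ and $y\in\partial T$. The phase space and its measure are
$$
M=\{(x,y):\ \nu\cdot v<0\},\qquad d\sigma=|\nu\cdot v|\,ds_K\,ds_T,
$$
where $s_K,s_T$ are the Euclidean arc lengths. Move $x$ in the direction $v$ to the other end $x'$ of the chord, with normal $\nu'$. Then move $y$ in the direction $-\nu'$ to the other end $y'$ of its chord. Set $\Phi(x,y)=(x',y')$. An orbit is \emph{regular} if it never meets a corner.

\begin{lemma}\label{lm:meas}
The map $\Phi$ preserves $\sigma$, and almost every orbit is regular. For every chord $d$ of $K$, one has
$$
\int_M h_T(x'-x)\,d\sigma=2|K||T|,\qquad \sigma\{xx'\ \text{crosses}\ d\}=2\|d\|.
$$
\end{lemma}

\proof
For a fixed $y$, the measure $|\nu\cdot v|\,ds_K$ is the Lebesgue measure on the chords parallel to $v$, at whichever end it is computed. The same holds with $x$ and $y$ exchanged. So both half-steps preserve the measure given by this formula, and corners are met on a null set.

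Integration over the chords parallel to $v$ gives $h_T(v)|K|$ in the first formula and $|\det(d,v)|$ in the second. Their integrals over $\partial T$ are $2|K||T|$ and $2\|d\|$.
\proofend

For a regular orbit of least period $n$ we write
\begin{equation}\label{eq:orb}
x_{i+1}-x_i=\mu_iv_i,\qquad y_i-y_{i-1}=-\lambda_i\nu_i,\qquad \lambda_i,\mu_i>0.
\end{equation}
The following inequalities play the role of the twist condition:
\begin{equation}\label{eq:tw}
\nu_i\cdot v_i<0<\nu_{i+1}\cdot v_i .
\end{equation}
Such an orbit is a closed characteristic of action $\ell_T(x)=\ell_K(y)$. We call it \emph{minimal} if this number equals $1$.

\begin{lemma}\label{lm:ae}
Every point of $\partial X$ lies on a closed characteristic of action $1$ if and only if almost every orbit of $\Phi$ is minimal.
\end{lemma}

\proof
If almost every orbit is minimal, these orbits are dense in $\partial X$, and Lemma \ref{lm:lim} applies.

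For the converse, note that a characteristic which starts on a regular orbit must follow it. This is clear inside the chords. Suppose that it has reached $(x',y)$, where $\nu'\cdot v>0$. The nearby normals of $T$ also have a positive product with $\nu'$. So any motion of $x$ would increase $\nu'\cdot x$, which is already maximal on $K$. Thus $x$ stays at $x'$, and $y$ moves in the direction $-\nu'$. The argument at $(x',y')$ is the same.

By Poincar\'e recurrence, almost every regular orbit has infinite total length. The closed characteristic of action $1$ through one of its points then follows it for a whole period. Hence the orbit is minimal.
\proofend

Let $N_d$ be the number of sides of a periodic orbit that cross the chord $d$. For a Zoll product, summing the formulas of Lemma \ref{lm:meas} along orbits yields
\begin{equation}\label{eq:int}
\int_M\frac{d\sigma}{n}=1,\qquad \int_M\frac{N_d}{n}\,d\sigma=2\|d\| .
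\end{equation}

\section{Sliding polygons and a bound on the period} \label{sect:slide}

Consider a minimal orbit (\ref{eq:orb}). Let $F_i$ be the face of $K$ with normal $\nu_i$, and $E_i$ the face of $T$ with normal $v_i$. We vary the lengths of the sides and keep their directions.

\begin{proposition}\label{prop:slide}
One has $n\le4$. If $n\ge3$, the vectors $v_i$ span the plane, and so do the vectors $\nu_i$.

Let $n=4$. Then the conditions
$$
\mu_i'\ge0,\qquad \sum\mu_i'v_i=0,\qquad \sum\mu_i'h_T(v_i)=1
$$
define a segment with $\mu$ in its interior. Each of its points is realized by a unique quadrilateral with vertices $x_i'\in F_i$ and sides $\mu_i'v_i$. Along the segment each vertex moves with a constant nonzero velocity, and consecutive vertices go around $\partial K$ in opposite directions. The same holds for the quadrilateral $y$ in $T$.
\end{proposition}

\proof
Let $\Lambda=\{\lambda':\sum\lambda'_i\nu_i=0\}$ and $\mathcal M=\{\mu':\sum\mu'_iv_i=0\}$. Elements of these spaces define closed polygons $y'$ and $x'$ as in (\ref{eq:orb}), up to translation. Set
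$$
k(\lambda')=\sum\lambda_i'h_K(\nu_i),\quad t(\mu')=\sum\mu_i'h_T(v_i),\quad A(\lambda',\mu')=\sum\lambda_i'\,\nu_i\cdot x_i' .
$$
Here $A$ is the left side of (\ref{eq:Cl}). So the bilinear form $kt-A$ is nonnegative on the product of the nonnegative cones of $\Lambda$ and $\mathcal M$. It vanishes at the interior point $(\lambda,\mu)$. A nonnegative linear function that vanishes at an interior point of a cone is zero. Applying this first in $\lambda'$ and then in $\mu'$, we get
\begin{equation}\label{eq:rank}
A=kt\quad\text{on}\quad\Lambda\times\mathcal M .
\end{equation}

Let $t(\mu')=0$. By (\ref{eq:rank}), the vector $(\nu_i\cdot x_i')$ is orthogonal to $\Lambda$, so it has the form $(\nu_i\cdot w)$. The vectors $\xi_i=x_i'-w$ satisfy
\begin{equation}\label{eq:Jac}
\nu_i\cdot\xi_i=0,\qquad \xi_{i+1}-\xi_i\in\R v_i .
\end{equation}
If $\xi_i=0$, then $\xi_{i+1}=0$ by (\ref{eq:tw}). Thus a variation that fixes one vertex fixes them all, and the solutions of (\ref{eq:Jac}) form a space of dimension at most one. Therefore $\dim\mathcal M\le2$, and $n\le4$. If all $v_i$ are parallel, then $n\le 3$, and the $v_i$ alternate by (\ref{eq:tw}), so $n=2$. The same reasoning applies to the $\nu_i$.

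Let $n=4$. Then $\dim\mathcal M=2$, and the stated conditions define a segment. For $\mu'$ in it, translate $x'$ into $K$ by Lemma \ref{lm:fit}. By (\ref{eq:rank}),
$$
\sum\lambda_i\,\nu_i\cdot x_i'=1=\sum\lambda_ih_K(\nu_i),
$$
hence $x_i'\in F_i$ for all $i$. This position is unique and depends affinely on $\mu'$, because the $\nu_i$ span the plane. The velocities form a nonzero solution of (\ref{eq:Jac}), so none of them vanishes. Finally, $\det(v_i,\xi_i)=\det(v_i,\xi_{i+1})$, and (\ref{eq:tw}) shows that $\xi_i$ and $\xi_{i+1}$ orient $\partial K$ oppositely.
\proofend

We call these quadrilaterals the \emph{family} of the orbit. It follows that, for $n=4$, all the points $x_i,y_i$ are flat. At each end of the segment some $\mu_i'$ vanishes, and then the edges $F_i$ and $F_{i+1}$ are adjacent. Likewise, if $\lambda_i'=0$ at an end, then $E_{i-1}$ and $E_i$ are adjacent.

\section{Two and three reflections} \label{sect:23}

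In this section $K\times T$ is Zoll. Recall that a chord of a convex body is a longest one in its direction if and only if there are parallel support lines at its ends. If there are several longest chords in one direction, they fill a strip whose ends lie on two parallel edges.

\begin{lemma}\label{lm:two}
The points of period two form a null set.
\end{lemma}

\proof
Suppose not. In a 2-periodic orbit both chords have opposite normals at their ends, so both are longest in their directions. Fix $x$ and move along the fiber. The longest chords of $T$ parallel to $\nu$ have positive measure only if they fill a strip. Thus $y$ is flat for almost every 2-periodic point, and similarly $x$ is flat.

Consequently, there is a set of positive measure of minimal 2-periodic orbits whose chords in $K$ have one and the same direction $v$. Let $d=[p^-,p^+]$ be one of these chords, with ends interior to parallel edges $F^-,F^+$. Then $\|d\|=1$, and $N_d=0$ on a set of positive measure. By (\ref{eq:int}), we must have $N_d>2$ on a set of positive measure. Since $N_d$ is even, there is a minimal orbit with $n=N_d=4$.

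This orbit cannot have vertices $q^\pm$ on both edges $F^\pm$. Indeed, let $y^\pm$ be the two momenta of the orbit $d$. Their difference is orthogonal to $F^\pm$, so a closed polygon through $q^\pm$ has length at least
$$
(y^+-y^-)\cdot(q^+-q^-)=(y^+-y^-)\cdot(p^+-p^-)=1 .
$$
As the points $y^\pm$ are smooth, equality forces all the sides to be parallel to $v$. This contradicts Proposition \ref{prop:slide}.

Assume that no vertex lies on $F^+$. The points $p^\pm$ cut $\partial K$ into two open arcs, one containing $x_1,x_3$, and the other $x_2,x_4$. By Proposition \ref{prop:slide}, we can slide so that all four vertices move along their arcs toward $p^+$. None of them reaches $p^+$, since each stays on its own edge. So consecutive vertices never meet. But two of them do meet at the end of the family, a contradiction.
\proofend

\begin{remark}
{\rm For $C^2$ arcs, the flatness obtained in the first paragraph of this proof also follows from the argument of \cite[Theorem 1]{BT}, applied to the four half-steps of $\Phi^2$. Two half-steps forward and two half-steps backward tilt a vertical vector to opposite sides, unless the curvatures vanish.}
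\end{remark}

\begin{lemma}\label{lm:three}
If $T=-T$, or if $\partial T$ is of class $C^1$, then the points of period three form a null set.
\end{lemma}

\proof
First we show that almost every point of $\partial K$ is flat. Suppose not. Among the non-flat points, discard the corners and the endpoints of edges. Discard also those whose tangent line is parallel to the normal of an edge of $T$, or to a boundary ray of the normal cone at a corner of $T$. Only countably many points are lost. By Fubini's theorem, Proposition \ref{prop:slide} and Lemma \ref{lm:two}, there is a remaining point $x$ whose fiber consists, up to a null set, of minimal 3-periodic points.

Let $e$ be a unit tangent vector at $x$. The face of $T$ with normal $e$ is a single point $Y$. Keep $x_1=x$ fixed, and go to the end of the fiber: take a sequence of these orbits whose chords $y_3y_1$ shrink to $Y$.

If $Y$ is smooth, then $v_1,v_3\to e$. The tangent line at $x$ meets $K$ only at $x$, so $\mu_1,\mu_3\to0$. Then $\mu_2\to0$ too, which is impossible for orbits of length $1$.

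If $Y$ is a corner, then $T=-T$, and $e$ is interior to $N_T(Y)$. By (\ref{eq:tw}), the vectors $v_1$ and $v_3$ tend to the two boundary rays of this cone. These rays are transverse to $\partial K$ at $x$, so $\mu_1$ and $\mu_3$ stay away from zero. Thus the vector
$$
-\mu_2v_2=\mu_1v_1+\mu_3v_3
$$
is eventually interior to $N_T(Y)$. By the symmetry of $T$, it follows that $y_2=-Y$. This is a corner, while the orbit is regular. The claim is proved.

It remains to consider the minimal 3-periodic orbits with vertices on three given edges of $K$. The equations $\sum\lambda_i\nu_i=0$ and $\ell_K(y)=1$ determine the numbers $\lambda_i$. In a given direction, at most two chords of $T$ have a given non-maximal length. So, outside a null set, all three chords $y_{i-1}y_i$ are longest in their directions. Then $v_i=-v_{i-1}$ for all $i$, which is impossible in a cycle of length three.
\proofend

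\begin{theorem}\label{thm:four}
If $K\times T$ is Zoll, then both $K$ and $T$ have corners. If, in addition, $T=-T$, then almost every orbit has period four.
\end{theorem}

\proof
If $T$ is symmetric or has no corners, almost every orbit has period four by Proposition \ref{prop:slide} and Lemmas \ref{lm:two}, \ref{lm:three}. A minimal orbit of period four provides two adjacent edges of $T$, and hence a corner. The symplectic map $(x,y)\mapsto(y,-x)$ exchanges the roles of the factors.
\proofend

\section{Four reflections in a normed plane} \label{sect:4}

In this section $T=-T$, and $K$ is an arbitrary convex body.

\begin{theorem}\label{thm:class}
The product $K\times T$ is Zoll if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $K$ is a triangle and $T=\conv(\tau\cup-\tau)$, where $\tau$ is a triangle whose sides are perpendicular to those of $K$, and whose closed medial triangle contains the origin.
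\item[(b)] $K$ is a quadrilateral with diagonal vectors $d_1,d_2$, and
$$T=\{y:\ |y\cdot d_1|\le r,\ |y\cdot d_2|\le r\}$$
for some $r>0$.
\end{enumerate}
\end{theorem}

In case (a), $T$ is a centrally symmetric hexagon whose alternate vertices form $\tau$. It degenerates to a parallelogram when the origin is on the boundary of the medial triangle.

Assume that $K\times T$ is Zoll, with $c=1$. We prepare the proof by finding the possible shapes of minimal orbits of period four.

\begin{lemma}\label{lm:anti}
Two of the vectors $v_1,\dots,v_4$ are opposite.
\end{lemma}

\proof
Two different numbers, $\mu'_j$ and $\mu'_{j'}$, vanish at the two ends of the family in $K$. The two ends of the family in $T$ give two different pairs of adjacent edges $\{E_{i-1},E_i\}$. For one of these pairs, $\{i-1,i\}$ misses $j$ or $j'$.

At the corresponding end of the family in $K$, we obtain a nontrivial nonnegative relation between $v_{i-1}$, $v_i$ and a third vector $v_k$. The first two span the normal cone at a corner of $T$, so $-v_k$ lies in this cone. But $-v_k$ is the normal of the edge $-E_k$. Hence it is $v_{i-1}$ or $v_i$.
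\proofend

Thus there are three shapes.

\medskip
\noindent\emph{Hinges.} Suppose that two consecutive vectors are opposite, say $v_2=-v_1$. Then $x_3=x_1$ and $v_4=-v_3$. We call the edge $F_1=F_3$ the \emph{base}, and the points $x_2,x_4$ the \emph{tips}. The ends of the family are $\mu'_1=\mu'_2=0$ and $\mu_3'=\mu_4'=0$. So $F_2$ and $F_4$ are the two edges adjacent to the base, and both ends of the family are doubled chords of norm $1$. Since
$$
(\lambda_1+\lambda_3)\nu_1+\lambda_2\nu_2+\lambda_4\nu_4=0,
$$
the exterior angles of $K$ at the two ends of a base add up to more than $\pi$.

Let $F$ be an edge of $K$ with normal $\nu$. If $F$ carries a tip, then $T$ has a strip of chords parallel to $\nu$ that join two opposite edges. These are the longest chords in this direction, so the direction of the leg at the tip depends only on $F$. Conversely, if such a strip exists, then almost every point of $F$ is the tip of a hinge, by Theorem \ref{thm:four}.

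\medskip
If the orbit is not a hinge, we may assume that $v_4=-v_2$, and that $v_1,v_3$ are not parallel to $v_2$. The closing condition
$$
\mu_1'v_1+\mu_3'v_3=(\mu'_4-\mu'_2)v_2
$$
shows that $\mu_3'$ and $\mu_4'-\mu_2'$ are proportional to $\mu_1'$. At one end of the family $\mu_1'=\mu_3'=0$. This gives corners $P=F_1\cap F_2$ and $P'=F_3\cap F_4$ with
\begin{equation}\label{eq:diag}
P'-P=v_2/\|v_2\| .
\end{equation}
By (\ref{eq:tw}), the vector $v_2$ is transverse to $F_2$ and $F_3$. Hence $P'\notin F_2$ and $P\notin F_3$, and the four edges $F_i$ are distinct.

\medskip
\noindent\emph{Parallelograms.} If $\mu_2=\mu_4$, the other end of the family is $\mu_2'=\mu_4'=0$. Then $K$ is the quadrilateral with edges $F_1,\dots,F_4$, and both of its diagonals have norm $1$.

\medskip
\noindent\emph{Trapezoids.} Otherwise we label the orbit so that $\mu_4>\mu_2$, and call $x_4x_1$ the \emph{long side}. At the other end of the family only $\mu_2'$ vanishes. So $F_1,F_2,F_3,F_4$ are consecutive edges, and this end is a triangle $aQb$ with
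$$
a\in F_1,\qquad Q=F_2\cap F_3,\qquad b\in F_4 .
$$
Its sides $aQ$, $Qb$, $ba$ have directions $v_1,v_3,v_4$. The long sides of the family fill the strip between $P'P$ and $ba$.

The vector $v_2$ is a positive combination of $v_1$ and $v_3$. So the edge normal $-v_1$ lies strictly between $v_3$ and $v_4$, and the edge normal $-v_3$ lies strictly between $v_4$ and $v_1$. Thus $E_4$ is adjacent to neither $E_3$ nor $E_1$. This has two consequences.

First, the ends of the family in $T$ are $\lambda_2'=0$ and $\lambda_3'=0$. So $E_1$ and $E_3$ are the two edges adjacent to $E_2$. Second, $\|b-Q\|<\|a-b\|+\|Q-a\|$, because $v_4$ and $v_1$ are not normal to $T$ at a common point. The three norms add up to $2$, whence
\begin{equation}\label{eq:short}
\|b-Q\|<1 .
\end{equation}

\medskip
Let us record what this list says about chords.

\begin{lemma}\label{lm:chord}
Let $v$ be the normal of an edge of $T$. Almost every chord of $K$ in the direction $v$ goes from an edge $F$ to an edge $G$, and one of the following holds.
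\begin{enumerate}
\item[(i)] The edges $F$ and $G$ are adjacent.
\item[(ii)] The chord is the long side of a trapezoid. One of the two arcs between $F$ and $G$ consists of exactly two edges, and the vector from its end on $F$ to its end on $G$ is $v/\|v\|$.
\end{enumerate}
\end{lemma}

\proof
Almost every such chord is a side of a minimal orbit of period four. All sides of the three shapes, except the long side of a trapezoid, join adjacent edges. For a long side, use (\ref{eq:diag}).
\proofend

\begin{proposition}\label{prop:trap}
There are no trapezoids.
\end{proposition}

\proof
Suppose that there is one, and keep the notation above. Shift the chord $Qb$ slightly toward $P$, to a position where Lemma \ref{lm:chord} applies. The new chord starts on $F_2$ and ends just beyond $b$, on an edge $G$. This edge is $F_4$, or it lies between $F_4$ and $F_1$. It is not $F_1$: the side $ba$ is transverse to $F_1$, so $b\notin F_1$. Thus $G$ is not adjacent to $F_2$, and case (ii) holds.

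If the two edges in (ii) were $F_3$ and $F_4$, the ends of their union would be $Q$ and a point of the line $Qb$, that is, $b$. This contradicts (\ref{eq:short}). So these edges are $F_1$ and an edge $G'$ lying between $G$ and $F_1$. In particular, $F_4$ is not adjacent to $F_1$. The corner $Z=G\cap G'$ satisfies $Z-P=v_3/\|v_3\|$.

Next, look at the end $\lambda_3'=0$ of the family in $T$. There $y_2'=y_3'$ is the corner $Y=E_2\cap E_3$, and
$$
y_4'=Y-\lambda_4'\nu_4\in E_4=-E_2 .
$$
We claim that $y_4'=-Y$. Otherwise, the chord $Yy_4'$ and its reflection in the origin bound a strip of chords parallel to $\nu_4$ that join $E_2$ to $-E_2$. Then almost every point of $F_4$ is the tip of a hinge whose leg has direction $v_4$. For the points of $F_4$ between $P'$ and $b$, this leg ends on $F_1$. So $F_1$ is a base adjacent to $F_4$, a contradiction.

Hence $\nu_4$ is parallel to $Y$. Since $Y$ lies on $E_2$ and on $E_3$, we get from (\ref{eq:diag})
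$$
Y\cdot(Z-P')=Y\cdot\frac{v_3}{\|v_3\|}-Y\cdot\frac{v_2}{\|v_2\|}=\frac12-\frac12=0 .
$$
Therefore $Z\in F_4$. But $Z$ is the end of $G$ on the side of $F_1$, so $G=F_4$. We conclude that $K$ is the pentagon with edges $F_1,F_2,F_3,F_4,G'$, and that $b$ is an interior point of $F_4$.

As $T=-T$, the orbit traversed backward is also a minimal trapezoid. The same argument shows that $a$ is an interior point of $F_1$.

Finally, shift the chord $ba$ slightly away from $P'P$, to a position where Lemma \ref{lm:chord} applies. It still goes from $F_4$ to $F_1$. So it is the long side of a trapezoid, whose other two vertices lie on $F_2$ and $F_3$. The side joining them has direction $v_2$. The directions of the two remaining sides are the normals of the two edges adjacent to $E_2$, that is, $v_1$ and $v_3$. The side from $F_1$ to $F_2$ has direction $v_1$, because $v_1$ and $v_3$ cross the line $PP'$ in opposite senses. Thus the new trapezoid belongs to the family of the old one. But its long side is outside the strip between $P'P$ and $ba$. This contradiction finishes the proof.
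\proofend

\noindent{\bf Proof of Theorem \ref{thm:class}.}
Let $K\times T$ be Zoll. We claim that $K$ is a triangle, or a quadrilateral with both diagonals of norm $1$. This is clear if some minimal orbit is a parallelogram. Otherwise, almost every orbit is a hinge. Then almost every point of $\partial K$ lies on a base or on an edge adjacent to a base.

Any two bases are adjacent, since the exterior angles of $K$ add up to at most $2\pi$. If there are three bases, $K$ is a triangle. If there are at most two, $K$ is a polygon with at most four edges.

Suppose that $K$ is a quadrilateral. Let $F,F'$ be the neighbors of a base $B$. The edge opposite to $B$ is not a base. So almost every point of $F$ and of $F'$ is a tip of a hinge with base $B$. The directions of the legs are determined by $F$ and $F'$, so all these hinges belong to one family. Its tips sweep out $F$ and $F'$, hence its two ends are the doubled diagonals of $K$. The claim follows.

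If $K$ is a quadrilateral with $\|d_1\|=\|d_2\|=1$, then $T$ is contained in the parallelogram $|y\cdot d_i|\le1/2$. The area of the latter is
$$
\frac1{|\det(d_1,d_2)|}=\frac1{2|K|}=|T|,
$$
so we are in case (b).

Let $K$ be a triangle, with normals $\nu_i$ and Euclidean side lengths $L_i$. The triangle $\tau$ with sides $-L_i\nu_i/(2|K|)$ has length $1$ and area $1/(4|K|)=|T|/2$. By Lemma \ref{lm:fit}, we may place it in $T$. Let $Y_i$ be its vertices, and $\alpha_i$ the barycentric coordinates of the origin. Then
$$
|\det(Y_j,Y_k)|=2|\alpha_i||\tau|,\qquad \{i,j,k\}=\{1,2,3\}.
$$
Since $T$ contains $\conv(\pm Y_j,\pm Y_k)$, whose area is $4|\alpha_i||\tau|$, we have $|\alpha_i|\le1/2$ for all $i$. So the origin lies in the medial triangle. The hexagon $Y_1,-Y_3,Y_2,-Y_1,Y_3,-Y_2$ has area $2|\tau|$ and lies in $T$, hence it equals $T$. This is case (a).

\smallskip
Now we check the converse, which is essentially contained in \cite{Ru}. In both cases we scale so that $|K||T|=1/2$. By Lemma \ref{lm:ae}, it suffices to show that $c\ge1$ and that almost every orbit closes up with length $1$.

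In case (b), an affine symplectic map gives $T=[-1/2,1/2]^2$ and
$$
K=\{\varphi(x^1)+\psi(x^2)\le1\},
$$
where $\varphi,\psi$ are the gauges of the intervals $[-p,1-p]$ and $[-q,1-q]$. A closed curve of length less than $1$ lies in a box whose two sides add up to less than $1$. So it can be translated into the interior of $K$. This is impossible for the projection of a closed characteristic, since $\oint(-x\cdot dy)=\oint h_K(-dy)$ and the left side is translation invariant. Hence $c\ge1$.

On a regular orbit, $x$ visits the vertices of a rectangle $\varphi=s,\ \psi=1-s$. Count only the time during which $y$ moves, with velocity $-(\varphi',\psi')$. The coordinate $y^1$ crosses its interval in time $1-p$, and returns in time $p$. After each crossing, $x^1$ changes by $\pm s$. The second pair of coordinates behaves in the same way, independently of the first. So the orbit closes after time $1$, and its length is $s+(1-s)=1$.

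In case (a), the normals to $K$ met by a closed characteristic have a positive combination equal to zero. So it visits all three sides, at points $x_i$. The triangle $y$ with sides $-L_i\nu_i/(2|K|)$, taken in the order of these visits, is a translate of $\tau$ or $-\tau$. We may therefore place it in $T$. The action is at least
$$
\sum y_i\cdot(x_{i+1}-x_i)=\sum \frac{L_i\,\nu_i\cdot x_i}{2|K|}=1 .
$$

Assume that $T$ is a genuine hexagon, and let $F_i$ be the side of $K$ perpendicular to $Y_jY_k$. For $0<s<1$, consider the six points
$$
y_{jk}=(1-s)Y_j-sY_k\in\partial T .
$$
A reflection at $F_i$ permutes them by transposing the indices $j$ and $k$. Let $v$ be the normal at $y_{jk}$. Then $v\cdot Y_k<v\cdot Y_i<v\cdot Y_j$, so the sign of $v\cdot\nu_i$ is opposite to the signs of $v\cdot\nu_j$ and $v\cdot\nu_k$. Hence every chord of $K$ parallel to $v$ has one end on $F_i$. Also, the normal at $y_{kj}$ is $-v$.

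Up to relabeling, a regular orbit therefore reflects at $F_i,F_j,F_k,F_j$, and its momenta are $y_{jk},y_{kj},y_{ij},y_{ji},y_{jk}$. It is a closed hinge. The steps of $y$ are two full sides of $\tau$, and the fractions $1-s$ and $s$ of the third side. So its length is $1$. The degenerate hexagons follow from Lemma \ref{lm:lim} and the continuity of $c$.
\proofend

\section{Products that are balls} \label{sect:ball}

Denote by $B(a)\subset\R^4$ the ball of capacity $a$. We use the following properties of the ECH capacities $c_k$ of compact smooth star-shaped domains and their disjoint unions, see \cite{Hu} and, for the last one, \cite{Ir}.
\begin{itemize}
\item They are monotone under symplectic embeddings.
\item $c_2(U\sqcup U')\ge c_1(U)+c_1(U')$, and $c_1(B(a))=c_2(B(a))=a$.
\item $c_1(U)$ is a nonempty finite sum of actions of closed characteristics on $\partial U$.
\end{itemize}

The perturbation argument below is that of the closing lemmas of Irie and Hutchings \cite{Ir,Hu2}. For related characterizations of Zoll domains by capacities, see \cite{CM} in the smooth case and \cite{Ma} in the non-smooth convex case.

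\begin{theorem}\label{thm:ball}
Suppose that the interior of $K\times T$ is symplectomorphic to an open ball. Then $K\times T$ is Zoll. In particular, both factors have corners. If one of them is centrally symmetric then, up to translations and exchanging the factors, the product is of type {\rm (a)} or {\rm (b)} in Theorem \ref{thm:class}.
\end{theorem}

\proof
Let $X=K\times T$, and scale so that the ball is $B(1)$. Then $c(X)=1$ and $|K||T|=1/2$. Fix $z_0\in\partial X$. Choose a function $f\ge0$, smooth away from the origin and homogeneous of degree zero, with $f(z_0)>0$ and with support in a narrow cone around $z_0$. Let $X_j\to X$ be smooth strictly convex bodies in the interior of $X$. For $t>0$, set
$$
U_{j,t}=\{e^{tf}H_j\le1\}.
$$

The nonempty open set $\{H<1<e^{tf}H\}$ lies in $X$ and misses $U_{j,t}$ for all $j$. It contains a translate of a ball $B(\eps_t)$ with $\eps_t>0$. Therefore
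$$
c_1(U_{j,t})+\eps_t\le c_2(B(1))=1,
$$
and $\partial U_{j,t}$ carries a closed characteristic of action at most $1-\eps_t$. For large $j$ we have $c(X_j)>1-\eps_t$. So this curve is not a characteristic of $X_j$, and it meets the support of $f$.

Let $t\to0$, choosing $j\to\infty$ accordingly. Lemma \ref{lm:lim} gives a closed characteristic on $\partial X$ that meets the support of $f$ and has action at most $1$, hence exactly $1$. Shrinking the cone and using Lemma \ref{lm:lim} again, we obtain one through $z_0$. Thus $X$ is Zoll, and Theorems \ref{thm:four} and \ref{thm:class} complete the proof.
\proofend

\begin{remark}
{\rm 1. The products of type (b) are balls \cite{Ru}. So, if $T=-T$ and $K$ is not a triangle, condition (b) is necessary and sufficient for the interior of $K\times T$ to be a ball. In type (a), the product is a ball when the origin is the centroid of $\tau$ \cite{ORT}. For a general hexagon of type (a) we have proved only that the product is Zoll.

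2. The symmetry of $T$ is not used in Sections \ref{sect:map} and \ref{sect:slide}, nor in Lemma \ref{lm:two}. It would be interesting to know whether every Zoll product has a centrally symmetric factor. If so, the list in Theorem \ref{thm:class} is complete for all pairs of plane convex bodies.}
\end{remark}

\end{document}
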